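# Learning sparse generalized linear models with binary outcomes under arbitrary smoothed covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efficient algorithms for sparse generalized linear models (GLMs) with binary outcomes usually need either a special covariate distribution, such as the Gaussian, or a bound on the norm or margin of the parameter. For Boolean covariates, removing both requirements is the long-open problem of attribute-efficient learning of halfspaces. We solve this problem in the smoothed setting. Take any distribution on $\{-1,1\}^d$ and flip each coordinate independently with probability $\eta$. Forward stepwise logistic regression then learns every $k$-sparse halfspace to error $\epsilon$ from $\tilde O(\eta^{-5}k\log(d)/\epsilon)$ samples. The same bound holds for every $k$-sparse logistic model, at any temperature, in squared Hellinger distance. The weights are arbitrary, and the dependence on $k$, $d$ and $\epsilon$ is optimal up to logarithmic factors. A second algorithm learns every $k$-sparse binary GLM with an unknown monotone link, and also tolerates Massart noise, from $\mathrm{poly}(k/(\eta\epsilon))\log d$ samples. Both algorithms run in polynomial time. They require only that the relevant covariates cannot be predicted exactly from the others.

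## 1 Introduction

### 1.1 Sparse Binary GLMs

A binary GLM relates a covariate $x\in\mathbb R^d$ to an outcome $y\in\{-1,1\}$ through
$$P(y=1\mid x)=p(\langle\theta^*,x\rangle),$$
where $p$ is nondecreasing. Logistic regression, probit regression and halfspaces are the standard examples. When $\theta^*$ has $k\ll d$ nonzero entries, one wants a polynomial-time algorithm whose sample size scales with $k\log d$.

For standard Gaussian covariates, Matsumoto and Mazumdar (2025) obtained such a guarantee from binary iterative hard thresholding (BIHT). Their algorithm does not need the link. For logistic regression it matches the lower bounds of Hsu and Mazumdar (2024) at every temperature, up to logarithmic factors. They ask what happens under other covariate distributions and under Massart noise.

The Gaussian analysis uses rotation invariance and the small probability of thin slabs. A discrete design with dependent coordinates has neither property. Guarantees for general designs do exist, but they deteriorate with $\|\theta^*\|$ or with the inverse margin. They therefore say little at low temperature, where the data are most informative.

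### 1.2 Attribute-Efficient Learning and Smoothed Covariates

At zero temperature and with Boolean covariates, the question becomes a classical one. Can $k$-sparse halfspaces be learned in polynomial time from $\mathrm{poly}(k,\log d,1/\epsilon)$ examples? It goes back to Blum (1992) and Valiant (1999), and is open even for decision lists; see Feldman (2014). Linear programming uses about $d/\epsilon$ examples. Winnow (Littlestone, 1988) uses $k^{O(k)}\log(d)/\epsilon$, because the weights of a Boolean halfspace can be exponentially large.

We study this question through smoothed analysis (Spielman and Teng, 2004). An adversary chooses the covariate distribution, each coordinate is flipped with a small probability, and the perturbed point is labeled.

Smoothing does not create a usable margin. The uniform distribution is unchanged by flips, yet some halfspaces need integer weights of size $(1/\epsilon)^{\Omega(\log\log(1/\epsilon))}$ to be $\epsilon$-approximated under it (Servedio, 2007). An analysis based on the size of the weights therefore cannot give a polynomial bound.

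Our first algorithm is the textbook one. Write
$$L(w)=\sum_{i=1}^n\log\big(1+e^{-y_i\langle w,x_i\rangle}\big),\qquad F(S)=\inf\{L(w): w\text{ is supported on }S\}.$$

> **Algorithm 1: Forward stepwise logistic regression.**
> Given the sample, a number of steps $s$ and a tolerance $\xi$:
> 1. Set $S\leftarrow\emptyset$.
> 2. Repeat $\min\{s,d\}$ times: add to $S$ an index $j\notin S$ for which $F(S\cup\{j\})$ is within $\xi$ of the smallest such value.
> 3. Return $\hat w$ supported on $S$ with $L(\hat w)\le F(S)+1$.

### 1.3 Main Contributions

We assume that the relevant covariates are *$\rho$-unpredictable* from the others (Definition 3.1). Irrelevant covariates may depend on each other arbitrarily. The assumption covers every smoothed Boolean distribution, Ising models of bounded width, independent coordinates with bounded fourth moments, and correlated Gaussians with sparse eigenvalues bounded below. Under it we prove the following.

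1. **The optimal rate at all temperatures.** For bounded covariates, Algorithm 1 has squared Hellinger error $\tilde O(\rho^{-5}k\log(d)/n)$ for every $k$-sparse logistic model and every $k$-sparse halfspace. The bound does not involve $\|\theta^*\|$.
2. **Unknown links and Massart noise.** For Boolean covariates, one algorithm learns every $k$-sparse GLM with a monotone link from $\mathrm{poly}(k/(\rho\epsilon))\log d$ samples. The link may be discontinuous. Under Massart noise of rate at most $\nu$, the same algorithm has classification error $\nu+\epsilon$.

To our knowledge, no efficient algorithm using $\mathrm{poly}(k,\log d,1/\epsilon)$ samples was previously known for arbitrary smoothed distributions, even without label noise. The worst-case problem, with no smoothing, remains open.

*Organization.* Section 2 explains the ideas and Section 3 states the assumption. Section 4 gives the main results and Section 5 the two technical theorems behind them. Appendix A discusses earlier work, and Appendices B–D contain the proofs.

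## 2 Overview of Techniques

The usual analysis of greedy selection relies on restricted strong convexity. Its constant is exponentially small in $\|\theta^*\|$ for the logistic loss, and the halfspace limit has no such constant. We replace it with two observations.

First, an unregularized fit on the selected set $S$ absorbs any weights on $S$, however large. Only the weights on the unselected relevant coordinates remain.

Second, the curvature of the loss at the current fit is determined by the fitted probabilities. These depend on $x_S$ alone, so weighting examples by curvature does not reveal the unselected coordinates. Those coordinates keep their conditional randomness, even on a thin slab around the fitted hyperplane.

It follows that large unselected weights make the Bregman divergence between the fit and $\theta^*$ large in proportion. Their size then cancels from the lower bound on the gradient. It remains to compare the total curvature with the loss. At a stationary point the loss equals the entropy of the fitted probabilities, so the two differ by at most a logarithmic factor. Each step therefore removes about a $1/k$ fraction of the excess loss, at every temperature.

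For an unknown link we use a calibration procedure in place of the likelihood. It makes the residual nearly orthogonal to every linear function $z$ of the relevant coordinates, with error measured relative to $E|z|$. Outlier removal handles the selected coordinates and unpredictability handles the rest. Most updates reuse selected coordinates. A new coordinate is added only when it gives a much larger improvement, which keeps $S$ small.

## 3 Notations and Key Properties of the Covariates

Every parameter vector has an intercept, so $\langle w,x\rangle=w_0+\sum_{j=1}^dw_jx_j$. We call $w$ *supported on* $S\subseteq[d]$ if $w_j=0$ for all $j\in[d]\setminus S$. The intercept is always free. The set $T\subseteq[d]$ has size at most $k$ and supports $\theta^*$.

We put $\mathrm{sign}(0)=1$. Logarithms are natural, and $C,c>0$ denote absolute constants. In $\tilde O$ we hide powers of $\log n$.

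Let $p_w(x)=1/(1+e^{-\langle w,x\rangle})$ and $p^*(x)=P(y=1\mid x)$. The squared Hellinger distance and risk are
$$h^2(a,b)=1-\sqrt{ab}-\sqrt{(1-a)(1-b)},\qquad H^2(w)=E\,h^2(p_w(x),p^*(x)).$$
The function $h$ is a metric, and $(a-b)^2/2\le h^2(a,b)\le|a-b|$.

**Definition 3.1.** Let $\rho\in(0,1]$. The law of $x$ is *$(\rho,s)$-unpredictable on $T$* if the following holds. For every $S\subseteq[d]$ with $|S|\le s$, every $v\in\mathbb R^{T\setminus S}$ and every measurable function $a$,
$$P\Big(\Big|\sum_{j\in T\setminus S}v_jx_j-a(x_S)\Big|\ge\rho\|v\|_2\ \Big|\ x_S\Big)\ge\rho\quad\text{almost surely}.$$
It is *$\rho$-unpredictable* if this holds for all $s$.

**Lemma 3.2.**

(a) Let $x^0$ have any law on $\{-1,1\}^d$. Obtain $x$ by flipping each coordinate in $T$ independently with probability $\eta\le1/2$. Then $x$ is $(\eta/16)$-unpredictable.

(b) Let $x\in\{-1,1\}^d$. Suppose each $x_j$ with $j\in T$ takes either value with probability at least $\eta$ given all other coordinates. Then $x$ is $\min\{\eta,k^{-1/2}\}$-unpredictable.

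(c) Independent coordinates with unit variance and fourth central moments at most $\kappa$ are $1/(18\kappa)$-unpredictable.

(d) Let $x$ be Gaussian. Suppose all principal submatrices of its covariance of size at most $s+k$ have eigenvalues at least $\lambda\le1$. Then $x$ is $(\sqrt\lambda/2,s)$-unpredictable.

Part (b) includes Ising models whose relevant spins have $\ell_1$-width at most $\lambda$, with $\eta=1/(1+e^{2\lambda})$.

## 4 Main Results

Given $n\ge3$, $B\ge1$ and $\delta\in(0,1)$, set
$$K=\frac{10^4\,kB^2\log(en)}{\rho^4},\qquad s=\lceil2K\log n\rceil,\qquad\Gamma=C\big(s\log(nd)+\log(2/\delta)\big).\tag{1}$$

**Theorem 4.1.** Let $x$ be $(\rho,s)$-unpredictable on $T$. Suppose that either $p^*=p_{\theta^*}$ or $y=\mathrm{sign}\langle\theta^*,x\rangle$, where $\theta^*$ is any vector supported on $T$. Run Algorithm 1 on $n$ i.i.d. samples with $s$ steps and tolerance $1/(2K)$. With probability at least $1-\delta-P(\max_{i,j}|x_{ij}|>B)$,
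$$H^2(\hat w)\le\frac{C\,\Gamma\log n}{\rho n}=O\left(\frac{kB^2\log^3(n)\log(nd)}{\rho^5n}+\frac{\log(n)\log(2/\delta)}{\rho n}\right).$$
In the noiseless case, $P(\mathrm{sign}\langle\hat w,x\rangle\ne y)\le4H^2(\hat w)$. For rational covariates, the running time is polynomial in $K$ and the bit length of the sample.

**Theorem 4.2.** Let $x\in\{-1,1\}^d$ be $\rho$-unpredictable on $T$. There is an algorithm that, given $k$, $\rho$ and $\epsilon$, uses $\mathrm{poly}(k/(\rho\epsilon))\log(2d)$ samples and $\mathrm{poly}(d,1/\rho,1/\epsilon)$ arithmetic operations. It returns an efficiently evaluable function $q:\{-1,1\}^d\to[-1,1]$. With probability at least $0.99$, both statements below hold.

(i) If $p^*(x)=p(\langle\theta^*,x\rangle)$ for any nondecreasing $p$, then $E\,|(1+q(x))/2-p^*(x)|\le\epsilon$.

(ii) If $P(y\ne\mathrm{sign}\langle\theta^*,x\rangle\mid x)\le\nu<1/2$ for all $x$, then $P(\mathrm{sign}\,q(x)\ne y)\le\nu+\epsilon$.

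The algorithm is not told $p$, $\nu$ or $\|\theta^*\|$.

Lemma 3.2(a) gives the result stated in the abstract.

**Corollary 4.3.** Take any distribution on $\{-1,1\}^d$ and flip each coordinate independently with probability $\eta\in(0,1/2]$.

- Every $k$-sparse halfspace is learned to error $\epsilon$, and every $k$-sparse logistic model to $H^2\le\epsilon$, from $\tilde O(\eta^{-5}k\log(d)/\epsilon)$ samples in polynomial time.
- Unknown monotone links and Massart noise are handled, as in Theorem 4.2, with $\mathrm{poly}(k/(\eta\epsilon))\log(2d)$ samples.

The first bound cannot be improved in $k$, $d$ and $\epsilon$ by more than logarithmic factors.

**Proposition 4.4.** Let $C\le k\le d$ and $2^{-k/2}\le\epsilon\le1/128$. Any algorithm that learns $k$-sparse halfspaces to error $\epsilon$ with probability $1/2$ under the uniform distribution needs $n\ge ck\log(ed/k)/\epsilon$ samples.

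Theorem 4.1 also recovers the three known temperature regimes for Gaussian covariates.

**Corollary 4.5.** Let $x\sim N(0,\Sigma)$, where $\Sigma\succeq\lambda I$ has unit diagonal. Consider the logistic model with $\theta^*=\beta u$, zero intercept and $u^\top\Sigma u=1$. With probability $0.99$, the angle between $u$ and $(\hat w_1,\dots,\hat w_d)$ in the $\Sigma$-inner product is at most $\epsilon$ once
$$n=\tilde O\Big(\lambda^{-5/2}\,k\log^2(d)\,\max\Big\{\frac1{\beta^2\epsilon^2},\frac1{\beta\epsilon^2},\frac1\epsilon\Big\}\Big).$$

### 4.1 Overview of the Proofs of the Main Results

1. With high probability, unpredictability holds on the sample uniformly over all sparse fits (Lemma D.2).
2. On that event, Algorithm 1 nearly matches the likelihood of the best model supported on $T$ (Theorem 5.1).
3. A sparse vector with nearly optimal likelihood has small Hellinger risk (Lemma D.3). This gives Theorem 4.1.
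4. Both parts of Theorem 4.2 follow from one calibration guarantee (Theorem 5.2).

## 5 Norm-Free Guarantees for Greedy Selection

Neither technical theorem assumes a model for the outcomes.

**Theorem 5.1.** Let $x$ be $(\rho,s)$-unpredictable on $T$, with parameters as in (1). With probability at least $1-\delta/2-P(\max_{i,j}|x_{ij}|>B)$ over the covariates, the following holds for every choice of $y_1,\dots,y_n$:
$$L(\hat w)\le\inf_{\theta\text{ supported on }T}L(\theta)+\frac{8\Gamma\log(en)}\rho+1.$$

**Theorem 5.2.** Let $x\in\{-1,1\}^d$ be $\rho$-unpredictable on $T$, and let $y\in\{-1,1\}$ have any conditional law. Within the resources of Theorem 4.2, Algorithm 2 (Appendix C.2) returns $q$ with the following property, with probability at least $0.99$.

There are disjoint sets $A$ covering all but an $\epsilon$ fraction of the covariate distribution. On each of them, $q$ has constant sign and varies by at most $\epsilon$. Moreover, for every $z=\langle\theta,x\rangle$ with $\theta$ supported on $T$,
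$$\big|E[(y-q)z\mid A]\big|\le\epsilon\,E\big[|z|\,\big|\,A\big].\tag{2}$$

The point of (2) is its right side. A standard calibration bound would have $\epsilon\|\theta\|_1$ there, which can be exponentially larger.

## 6 Conclusion

A small amount of unpredictable noise in the relevant covariates makes sparse binary GLMs efficiently learnable, whatever the rest of the design and whatever the weights. For logistic models and halfspaces, ordinary stepwise regression attains the optimal rate up to logarithmic factors and a power of the noise level.

Several questions remain. The main one is the unsmoothed problem. We have not optimized the power of $\rho$ in Theorem 4.1, and the polynomial in Theorem 4.2 is large. We also give no guarantee on classification error under adversarial label noise.

## Appendix A: Comparison to Prior Works

*Special designs.* Matsumoto and Mazumdar (2025) treat standard Gaussian covariates, and Chen and Mazumdar (2026) sharpen the theory of dense logistic regression for that design. Corollary 4.5 reproduces the former's logistic rates with more logarithmic factors. Ai et al. (2014) allow independent subgaussian coordinates, with an error floor depending on $\|\theta^*\|_\infty$. Zhang et al. (2020) learn sparse halfspaces with Massart noise under isotropic log-concave designs. None of these results covers dependent discrete covariates.

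*Attribute-efficient learning.* Klivans and Servedio (2006) learn decision lists under any distribution from $2^{\tilde O(k^{1/3})}\log d$ examples, in time $d^{\tilde O(k^{1/3})}$. The closest work to ours is Long and Servedio (2006). They assume that the marginal of the relevant variables is unconcentrated in an $L_2$ sense, which is incomparable to Definition 3.1. Their bound is polynomial for decision lists, but superpolynomial in $1/\epsilon$ for general halfspaces. Kou and Meka (2025) study a different smoothed model, in which the perturbation weakens the benchmark of an agnostic learner.

*Norm-dependent guarantees.* The results of Kakade et al. (2011), Klivans and Meka (2017), Dai et al. (2021) and Gollakota et al. (2023) allow general designs. Their bounds depend on the norm of the parameter or on a Lipschitz constant. Chandrasekaran et al. (2025) remove the norm dependence for sigmoidal GLMs, using $\tilde O(d/\epsilon^2)$ samples. The distribution-free Massart algorithms of Diakonikolas et al. (2019) and Chen et al. (2020) have sample size polynomial in $d$ when there is no margin.

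*Borrowed tools.* The outline of our greedy analysis follows Shalev-Shwartz et al. (2010) and Elenberg et al. (2018), who assume a norm bound or restricted strong convexity. Axiotis and Sviridenko (2023) obtain sparse logistic fits whose size depends on $\|\theta^*\|_1$. The curvature inequalities (3) are Bach's (2010). Conditional unbiasedness, as in Lemma 3.2(b), is used by Klivans and Meka (2017) to convert prediction error into parameter error.

Algorithm 2 combines multicalibration updates (Hébert-Johnson et al., 2018) with outlier removal (Blum et al., 1998; Dunagan and Vempala, 2004). Relatives of this combination appear in the Massart algorithms cited above. The new step in both of our proofs is to use conditional unpredictability to cancel the size of the unselected weights.

## Appendix B: Proof of the Main Results

### B.1 Proof of Theorem 4.1

Let $L^*$ be the negative log-likelihood of the outcomes under the true conditional law. In the logistic case, $L^*=L(\theta^*)$. In the noiseless case, $L^*=0$. Raising the intercept slightly makes every sample margin positive, and scaling then drives $L$ to $0$.

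In both cases the infimum in Theorem 5.1 is at most $L^*$. Hence
$$L(\hat w)-L^*\le8\Gamma\log(en)/\rho+1,$$
and Lemma D.3 gives the bound on $H^2(\hat w)$. In the noiseless case, a misclassified point has $h^2\ge1-2^{-1/2}>1/4$.

For the running time, fix a rational accuracy $\xi\in(0,1)$ and let $L(w)\le F(S)+\xi$. Then $L(w)\le n+1$, so every margin $y_i\langle w,x_i\rangle$ is at least $-(n+1)$. Cap each margin at $\lceil\log(n/\xi)\rceil$ and round it down to a multiple $m_i$ of $\xi/n$.

The system $y_i\langle w',x_i\rangle\ge m_i$, with $w'$ supported on $S$, is feasible. It therefore has a solution of polynomial bit length, and this solution satisfies $L(w')\le L(w)+2\xi$. So $F(S)$ can be approximated by convex minimization over a ball whose radius has polynomial bit length. The ellipsoid method does this in polynomial time. ∎

### B.2 Proof of Theorem 4.2

Apply Theorem 5.2 and fix one of its sets $A$. Until stated otherwise, expectations are conditional on $A$. Put $\mu(x)=E[y\mid x]$, $\bar\mu=E\mu$ and $\bar q=Eq$. Taking $z=1$ in (2) gives $|\bar\mu-\bar q|\le\epsilon$. Hence $|q-\bar\mu|\le2\epsilon$ on $A$.

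(i) Let $z=\langle\theta^*,x\rangle$. It takes finitely many values, and $\mu$ is a nondecreasing function of it. So there is a number $m$, not attained by $z$, with $\{\mu>\bar\mu\}=\{z>m\}$. Applying (2) to $z-m$ gives
$$E\big[|\mu-\bar\mu|\,|z-m|\big]=E[(\mu-\bar\mu)(z-m)]\le3\epsilon\,E|z-m|.$$

Let $D=E|\mu-\bar\mu|$, and let $G$ be either of the events $\{z>m\}$ and $\{z<m\}$. Then $E[|\mu-\bar\mu|1_G]=D/2$. On $G$, the quantity $|\mu-\bar\mu|$ is a nondecreasing function of $|z-m|$. Chebyshev's association inequality gives
$$E\big[|\mu-\bar\mu|\,|z-m|\,1_G\big]\ge\tfrac D2\,E\big[|z-m|\,1_G\big].$$
Summing over the two events yields $D\le6\epsilon$, so $E|q-\mu|\le8\epsilon$ on $A$. The uncovered mass contributes at most $2\epsilon$. Unconditionally, $E|(1+q)/2-p^*|\le5\epsilon$.

(ii) Shift the intercept so that $z=\langle\theta^*,x\rangle$ never vanishes on the cube and keeps its sign. By the noise bound and (2),
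$$(1-2\nu)E|z|\le E[yz]\le(|\bar q|+2\epsilon)E|z|.$$
Thus $|\bar q|\ge1-2\nu-2\epsilon$. On $A$, the error of $\mathrm{sign}\,q=\mathrm{sign}\,\bar q$ is
$$\tfrac12(1-\bar\mu\,\mathrm{sign}\,\bar q)\le\tfrac12(1-|\bar q|+\epsilon)\le\nu+\tfrac32\epsilon.$$
The unconditional error is at most $\nu+\frac52\epsilon$.

Replacing $\epsilon$ by $\epsilon/5$ proves both parts. ∎

### B.3 Proof of Proposition 4.4

Let $t=\lfloor\log_2(1/(128\epsilon))\rfloor\le k/2$, and fix an odd $b\in[k/4,k/2]$. Among the last $d-t$ coordinates, choose $b$ disjoint blocks of size $\lfloor(d-t)/b\rfloor$. Each block offers $Q\ge\max\{2,d/k\}$ signed literals.

By the Gilbert–Varshamov bound, there are at least $Q^{b/10}$ ways to choose one literal per block such that any two choices differ in at least $b/4$ blocks. For a choice $\omega$, let $M_\omega$ be the majority of its literals. Let $f_\omega=1$ exactly when $x_1=\dots=x_t=1$ and $M_\omega=1$. This is a $k$-sparse halfspace.

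Suppose $\omega$ and $\omega'$ differ in $r$ blocks, and let $\zeta$ be the sum of the literals of $\omega$ in those blocks. Each variable of a majority on $b$ bits has influence at least $(2b)^{-1/2}$. Hence $E[M_\omega\zeta]\ge r(2b)^{-1/2}$, while $E[M_{\omega'}\zeta]\le0$. Cauchy–Schwarz gives
$$P(M_\omega\ne M_{\omega'})\ge r/(8b)\ge1/32.$$
So $P(f_\omega\ne f_{\omega'})\ge2^{-t}/32>2\epsilon$, and a successful learner identifies $\omega$.

Each sample carries at most $2^{-t}\log2$ nats of information about $\omega$. Fano's inequality gives $n\ge c\,2^tb\log Q$, which is the claim. ∎

### B.4 Proof of Corollary 4.5

Use Lemma 3.2(d) and Theorem 4.1 with $B=C\sqrt{\log(nd)}$. Let $\alpha$ be the angle, set to $\pi/2$ if $\hat w_1=\dots=\hat w_d=0$. It suffices to show
$$H^2(\hat w)\ge c\min\{\beta^2\alpha^2,\beta\alpha^2,\alpha\}.$$
Write $\langle u,x\rangle=Z_1\cos\alpha+Z_2\sin\alpha$. Here $Z_1,Z_2$ are independent standard normals, and $p_{\hat w}$ is a nondecreasing function of $Z_1$.

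Suppose $\alpha\le\pi/2$. The event $|\beta Z_1|\le\max\{1,\beta\sin\alpha\}$ has probability at least $c\min\{1,\max\{1/\beta,\sin\alpha\}\}$. On it, the values of $p^*$ for $Z_2\in[2,3]$ and for $Z_2\in[-3,-2]$ differ by at least $c\min\{1,\beta\sin\alpha\}$. On one of these two ranges, $p^*$ is at least half that far from $p_{\hat w}$. Since $h^2(a,b)\ge(a-b)^2/2$, the bound follows.

Suppose $\alpha>\pi/2$. Then $E[p_{\hat w}\langle u,x\rangle]\le0$, whereas $E[p^*\langle u,x\rangle]\ge c\min\{\beta,1\}$. Cauchy–Schwarz gives $H^2(\hat w)\ge c\min\{\beta^2,1\}$, which suffices. ∎

## Appendix C: Proof of the Main Technical Results

### C.1 Proof of Theorem 5.1

Let $\ell(z)=\log(1+e^{-z})$ and $a(z)=1/(1+e^{|z|})$. Define the Bregman divergence $D(z,t)=\ell(z+t)-\ell(z)-\ell'(z)t$.

We have $a/2\le\ell''\le a$ and $|\ell'''|\le\ell''$. The second inequality gives $e^{-|t|}\le\ell''(z+t)/\ell''(z)\le e^{|t|}$. Integrating twice,
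$$D(z,t)\ge\tfrac16a(z)\min\{t^2,|t|\}\ \ \text{for all }t,\qquad D(z,t)\le a(z)t^2\ \ \text{for }|t|\le1.\tag{3}$$

Put $W(w)=\sum_ia(\langle w,x_i\rangle)$, which does not depend on the outcomes. A direct calculation shows that $\ell(z)-z\ell'(z)$ is the binary entropy of $a(z)$. Binary entropy is concave, and its value at $a$ is at most $a\log(e/a)$. Therefore
$$L(w)-\langle\nabla L(w),w\rangle\le W(w)\log\frac{en}{W(w)}\le\max\{W(w),1\}\log(en).\tag{4}$$

Work on the event where Lemma D.2 holds and $\max_{i,j}|x_{ij}|\le B$. Fix any outcomes and any $\theta$ supported on $T$. Put $\Delta_0=8\Gamma\log(en)/\rho$.

**Claim C.1.** Suppose $|S|\le s$ and $\Delta:=F(S)-L(\theta)>\Delta_0$. Then some $j\in T\setminus S$ satisfies $F(S\cup\{j\})\le F(S)-\Delta/K$.

*Proof.* The infimum $F(S)$ need not be attained, so we take a limit. Let $w_\lambda$ minimize $L(w)+\frac\lambda2\|w\|_2^2$ among vectors supported on $S$. As $\lambda\to0$, we have $L(w_\lambda)\to F(S)$ and $\lambda\|w_\lambda\|_2^2\to0$.

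The gradient of $L$ at $w_\lambda$, restricted to $S$ and the intercept, equals $-\lambda w_\lambda$. So this restriction tends to $0$, and $\langle\nabla L(w_\lambda),w_\lambda\rangle\to0$. Pass to a subsequence along which $W(w_\lambda)\to W$ and the gradient restricted to $T\setminus S$ tends to $g$.

*Step 1: the total curvature is large.* By (4), $\Delta\le F(S)\le\max\{W,1\}\log(en)$. Since $\Delta>\Delta_0$,
$$W\ge\frac\Delta{\log(en)}>\frac{8\Gamma}\rho.\tag{5}$$

*Step 2: the gradient is large.* Let $r=\|\theta_{T\setminus S}\|_2$ and $\tau=\rho r$. We have $r>0$, since otherwise $F(S)\le L(\theta)$. Expand
$$L(\theta)=L(w_\lambda)+\langle\nabla L(w_\lambda),\theta-w_\lambda\rangle+\sum_iD\big(y_i\langle w_\lambda,x_i\rangle,\ y_i\langle\theta-w_\lambda,x_i\rangle\big).$$
By (3) and Lemma D.2, the last sum is at least
$$\tfrac16\big(\rho W(w_\lambda)/4-\Gamma\big)\min\{\tau^2,\tau\}.$$
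The inner product tends to $\langle g,\theta_{T\setminus S}\rangle\ge-r\|g\|_2$. Taking the limit and using (5),
$$r\|g\|_2\ge\Delta+\frac{\rho W}{48}\min\{\tau^2,\tau\}.$$
Dividing by $r=\tau/\rho$,
$$\|g\|_2\ge\rho\Big(\frac\Delta\tau+\frac{\rho W}{48}\min\{\tau,1\}\Big).$$
If $\tau\ge1$, this gives $\|g\|_2^2\ge\rho^4W^2/2304$. If $\tau<1$, the AM–GM inequality gives $\|g\|_2^2\ge\rho^3W\Delta/12$. By (5), in both cases
$$\|g\|_2^2\ge G^2:=\frac{\rho^4W\Delta}{2304\log(en)},\qquad\text{and}\qquad G\le W.$$
The size $r$ of the unselected weights has disappeared from the bound.

*Step 3: one coordinate makes progress.* Some $j\in T\setminus S$ has $|g_j|\ge G/\sqrt k$. Move coordinate $j$ of $w_\lambda$ by $t=G/(2\sqrt kB^2W)$ against the sign of $g_j$. Every margin changes by at most $tB\le1$. The upper bound in (3) gives, in the limit,
$$F(S)-F(S\cup\{j\})\ge\frac{tG}{\sqrt k}-WB^2t^2=\frac{G^2}{4kB^2W}=\frac{\rho^4\Delta}{9216\,kB^2\log(en)}\ge\frac\Delta K.\qquad∎$$

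While $\Delta>\Delta_0\ge1$, the claim and the tolerance $1/(2K)$ show that each step multiplies $\Delta$ by at most $1-1/(2K)$. Initially $\Delta\le n$, and $\Delta$ never increases. Since $s\ge2K\log n$, the final set has $\Delta\le\Delta_0$. If all $d$ coordinates are selected first, then $\Delta\le0$. As $\theta$ was arbitrary, the theorem follows. ∎

### C.2 Proof of Theorem 5.2

We first state the outlier-removal step in the form we need.

**Lemma C.2.** Let $|S|\le s$ and $\zeta\in(0,1)$. Let $R\subseteq\{-1,1\}^d$ be determined by $x_S$, with efficiently testable membership. From $\mathrm{poly}(s/\zeta)$ samples, one can efficiently compute a set $A\subseteq R$ and a map $\phi$ into $\mathbb R^{|S|+1}$. Both are determined by $x_S$, with $\|\phi\|_2\le1$ and $\phi=0$ outside $A$. With probability at least $1-e^{-s/\zeta}$:

(a) $P(R\setminus A)\le\zeta$.

(b) Every affine function $f$ of $x_S$ equals $\langle b,\phi\rangle$ on $A$ for some $b$ with $\|b\|_2\le\beta\,E[1_A|f|]$. Here $\beta=\beta(s,\zeta)\ge1$ is a fixed polynomial in $s/\zeta$.

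*Proof.* Put $m=s+1$ and $\tilde x=(1,x_S)$. Draw $N$ points, where $N$ is fixed below, and set
$$M=\frac{\zeta N}{4m^2\log(mN)}.$$
Keep the points that lie in $R$, and let $\Sigma=\sum\tilde x\tilde x^\top$ over the kept points. While some kept point has leverage $\tilde x^\top\Sigma^+\tilde x>1/M$, delete it and update $\Sigma$.

The product of the nonzero eigenvalues of $\Sigma$ is a positive integer, since $\Sigma$ is an integer matrix. It is at most $(mN)^m$. A deletion with leverage $1$ lowers the rank, which happens at most $m$ times. Any other deletion preserves the range and multiplies the product by at most $e^{-1/M}$. The number of deletions is therefore at most
$$m\big(1+Mm\log(mN)\big)\le\zeta N/2.$$

With the final $\Sigma$, define
$$A=\{x\in R:\ \tilde x\in\mathrm{range}(\Sigma),\ \tilde x^\top\Sigma^+\tilde x\le1/M\},\qquad\phi=1_A\sqrt M\,(\Sigma^+)^{1/2}\tilde x.$$
All kept points lie in $A$.

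For $f=\langle v,\tilde x\rangle$, take $b=\Sigma^{1/2}v/\sqrt M$. On $A$ we have $f=\langle b,\phi\rangle$, and hence $|f|\le\|b\|_2$. The sum of $f^2$ over the kept points equals $M\|b\|_2^2$. If $b\ne0$, it follows that at least $M/2$ kept points satisfy $|f|\ge\|b\|_2\sqrt{M/(2N)}$.

On the finite cube, the two conditions defining $A$ inside $R$ amount to one quadratic inequality in $x_S$. So the sets $R\setminus A$ and $A\cap\{|f|\ge t\}$ belong to a fixed class of VC dimension $O(s^2)$.

Since $N/M$ grows only logarithmically in $N$, we can choose $N=\mathrm{poly}(s/\zeta)$ so that $M\ge1$ and the following holds with probability at least $1-e^{-s/\zeta}$: all empirical frequencies in this class are accurate to within $M/(4N)$. This gives (a). It also gives
$$E[1_A|f|]\ge\frac M{4N}\cdot\|b\|_2\sqrt{\frac M{2N}},$$
so (b) holds for any $\beta\ge6(N/M)^{3/2}$. ∎

We may assume that $1/\epsilon$ is an integer larger than an absolute constant. In this subsection the parameters are
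$$\Lambda=\frac{4\sqrt k}{\rho^2\epsilon^2},\quad\gamma=\frac\epsilon{2\Lambda},\quad s=\Big\lceil\frac4{\gamma^2}\Big\rceil,\quad\zeta=\frac{\epsilon^2}8,\quad\gamma'=\frac\gamma{2\beta\sqrt{s+1}}.$$
Split $[-1,1]$ into the $2/\epsilon$ intervals $I=[j\epsilon,(j+1)\epsilon)$, closing the last one. Let $\mathrm{clip}$ denote projection onto $[-1,1]$.

> **Algorithm 2: Calibration with variable selection.**
> Start from $S=\emptyset$ and $q\equiv0$. Repeat with fresh samples:
> 1. For each $I$, apply Lemma C.2 to $\{q\in I\}$, obtaining $A_I$ and $\phi_I$.
> 2. For each *outer test* $\psi=1_{A_I}x_j$ with $j\notin S$, estimate $E[(y-q)\psi]$ to within $\gamma/4$. For each *inner test*, meaning each coordinate $\psi$ of each $\phi_I$, estimate it to within $\gamma'/4$.
> 3. If an outer estimate exceeds $3\gamma/4$ in absolute value, set $q\leftarrow\mathrm{clip}(q\pm\frac\gamma2\psi)$, using the sign of the estimate, and add $j$ to $S$.
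> 4. Otherwise, if an inner estimate exceeds $3\gamma'/4$ in absolute value, set $q\leftarrow\mathrm{clip}(q\pm\frac{\gamma'}2\psi)$, again using the sign of the estimate.
> 5. If neither case occurs, return $q$.

*Termination.* Throughout, $q$ is a function of $x_S$. The potential $E(y-q)^2$ starts at $1$, and clipping cannot increase it. All tests are bounded by $1$. If the estimates are accurate, an outer update lowers the potential by at least
$$2\cdot\frac\gamma2\cdot\frac\gamma2-\frac{\gamma^2}4=\frac{\gamma^2}4,$$
and an inner update lowers it by at least $\gamma'^2/4$. Hence $|S|\le s$, and there are at most $4/\gamma'^2+1$ rounds.

The number of rounds is $\mathrm{poly}(k/(\rho\epsilon))$. By Lemma C.2, Hoeffding's inequality and a union bound, $\mathrm{poly}(k/(\rho\epsilon))\log(2d)$ samples make every step accurate with probability $0.99$. The function $q$ is evaluated by replaying the updates.

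*Correctness.* At termination, each outer test has correlation at most $\gamma$ with $y-q$ in absolute value, and each inner test at most $\gamma'$. Keep the sets $A=A_I$ with $P(A)\ge\epsilon^2/4$. They miss mass at most $(2/\epsilon)(\zeta+\epsilon^2/4)\le\epsilon$. On each of them, $q$ has constant sign and varies by at most $\epsilon$.

Fix such a set $A$ and a function $z$ as in the theorem. Write
$$z=f(x_S)+\sum_{j\in T\setminus S}v_jx_j,$$
where $f$ is affine, and put $Z=E[1_A|z|]$. Since $A$ is determined by $x_S$, unpredictability gives $Z\ge\rho^2\|v\|_2P(A)$. Therefore
$$\|v\|_1\le\Lambda Z,\qquad E[1_A|f|]\le Z+\|v\|_1\le2\Lambda Z.$$
Apply the outer tests to the sum, and the inner tests with Lemma C.2(b) to $f$. This gives
$$\big|E[(y-q)1_Az]\big|\le\gamma\Lambda Z+\gamma'\sqrt{s+1}\cdot2\beta\Lambda Z=\epsilon Z.$$
Dividing by $P(A)$ proves (2). ∎

## Appendix D: Proof of the Concentration Inequalities

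In this appendix, $s$ and $\Gamma$ are as in (1). For a set $G$, let $N(G)$ count the sample points in $G$. We use the following consequence of the Vapnik–Chervonenkis relative deviation bounds (Boucheron et al., 2005, Theorem 5.1).

**Fact D.1.** Suppose a class of sets induces at most $\Pi$ patterns on any $2n$ points, and let $\Gamma_0=\log(8\Pi/\delta)$. With probability at least $1-\delta$, every $G$ in the class satisfies
$$N(G)\ge\tfrac12nP(G)-2\Gamma_0,\qquad nP(G)\ge\tfrac12N(G)-2\Gamma_0.$$

We also use that $m$ halfspaces in $\mathbb R^r$ induce at most $(m+1)^r$ membership patterns.

**Lemma D.2.** Let $x$ be $(\rho,s)$-unpredictable on $T$. With probability at least $1-\delta/2$, the following holds for all $|S|\le s$, all $w$ supported on $S$ and all $\theta$ supported on $T$:
$$\sum_{i=1}^na(\langle w,x_i\rangle)\,1\big\{|\langle\theta-w,x_i\rangle|\ge\rho\|\theta_{T\setminus S}\|_2\big\}\ge\frac\rho4W(w)-\Gamma.$$

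*Proof.* For $t\in(0,1/2)$, let
$$G_t=\{x:a(\langle w,x\rangle)\ge t\},\qquad G_t'=G_t\cap\big\{x:|\langle\theta-w,x\rangle|\ge\rho\|\theta_{T\setminus S}\|_2\big\}.$$
The set $G_t$ is a slab determined by $x_S$. Also, $\langle\theta-w,x\rangle$ equals $\sum_{j\in T\setminus S}\theta_jx_j$ plus a function of $x_S$. Unpredictability therefore gives $P(G_t')\ge\rho P(G_t)$.

Both sets are fixed Boolean combinations of at most four halfspaces in the coordinates $S\cup T$. There are at most $(d+1)^s$ choices of $S$, and $k\le s$. So Fact D.1 applies with $\log\Pi\le Cs\log(nd)$, and
$$N(G_t')\ge\tfrac\rho2\,nP(G_t)-2\Gamma_0\ge\tfrac\rho4\,N(G_t)-3\Gamma_0.$$
Integrating over $t\in(0,1/2)$ proves the lemma. ∎

**Lemma D.3.** Let $L^*$ be as in Appendix B.1. With probability at least $1-\delta/2$, every $w$ supported on at most $s$ coordinates satisfies
$$nH^2(w)\le2\big(L(w)-L^*\big)+C\Gamma.$$

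*Proof.* This is the standard Hellinger argument for likelihoods, with a discretization that does not depend on $\|w\|$.

Condition on the covariates. Clip each $\langle w,x_i\rangle$ to $[-\log n,\log n]$ and round it down to a multiple of $1/n$. Let $\tilde p_i$ be the resulting probabilities and $\tilde L$ their negative log-likelihood. Then
$$\tilde L\le L(w)+2,\qquad|\tilde p_i-p_w(x_i)|\le2/n.$$

For a fixed support, the vector $\tilde p$ is determined by the position of $w$ relative to $O(n^3)$ hyperplanes. So it takes at most $e^{Cs\log(nd)}$ values in total. For each fixed value,
$$E\,e^{-(\tilde L-L^*)/2}=\prod_i\big(1-h^2(\tilde p_i,p^*(x_i))\big)\le\exp\Big(-\sum_ih^2(\tilde p_i,p^*(x_i))\Big).$$
By Markov's inequality and a union bound, with probability at least $1-\delta/4$ all these vectors satisfy
$$\sum_ih^2(\tilde p_i,p^*(x_i))\le\tfrac12(\tilde L-L^*)+C\Gamma.$$

Put $f_w(x)=h^2(p_w(x),p^*(x))$. The triangle inequality for $h$ gives
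$$\sum_if_w(x_i)\le L(w)-L^*+C\Gamma.$$

To pass to the population, consider the sets $G_{w,j}=\{f_w>j/n\}$ for $j=1,\dots,n$. For fixed $x$ and $j$, membership means that $\langle w,x\rangle$ lies outside a fixed interval. This class therefore also has $\log\Pi\le Cs\log(nd)$. Moreover,
$$f_w-\frac1n\le\frac1n\sum_j1_{G_{w,j}}\le f_w.$$
Averaging Fact D.1 over $j$ gives $nEf_w\le2\sum_if_w(x_i)+C\Gamma$ with probability at least $1-\delta/4$. Combining the two bounds proves the lemma. ∎

**Proof of Lemma 3.2.** Let $Z=\sum_{j\in T\setminus S}v_jx_j$. If $Z'$ is a conditionally independent copy of $Z$, then for any $a$ and $t$,
$$P(|Z-a|\ge t)\ge\tfrac12P(|Z-Z'|\ge2t).\tag{6}$$

(a) Condition on $x^0$ and on the flips in $T\cap S$, which together determine $x_S$. Then $Y=(Z-Z')/2=\sum_jv_j\varepsilon_j$. The $\varepsilon_j\in\{0,\pm1\}$ are independent and symmetric, and are nonzero with probability $\pi_0=2\eta(1-\eta)\ge\eta$. Thus $EY^2=\pi_0\|v\|_2^2$ and $EY^4\le4\pi_0\|v\|_2^4$. The Paley–Zygmund inequality gives
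$$P\big(|Y|\ge\tfrac12\sqrt{\pi_0}\,\|v\|_2\big)\ge\pi_0/8.$$
Now apply (6).

(b) Choose $j$ with $|v_j|\ge\|v\|_2/\sqrt k$, and condition on all other coordinates. The two possible values of $Z$ differ by $2|v_j|$. One of them is at least $|v_j|$ from $a(x_S)$, and it has probability at least $\eta$.

(c) Here $E(Z-Z')^2=2\|v\|_2^2$ and $E(Z-Z')^4\le5\kappa\,(E(Z-Z')^2)^2$. Paley–Zygmund gives
$$P\big(|Z-Z'|\ge\|v\|_2/\sqrt2\big)\ge9/(80\kappa).$$
Now apply (6).

(d) Given $x_S$, the variable $Z$ is Gaussian with variance at least $\lambda\|v\|_2^2$. A standard normal variable is at distance at least $1/2$ from any fixed point with probability greater than $1/2$. ∎
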